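# Boundary representations of right-angled hyperbolic buildings: a short proof of irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader and Dymara proved irreducibility of the boundary representation of a strongly transitive group of automorphisms of a right-angled hyperbolic building, and of the corresponding Hecke algebra representation on the sphere. We give short, self-contained proofs of both results. A Cauchy–Schwarz estimate shows that every projection commuting with the Hecke algebra is a multiplication operator, and ergodicity of the reflection group then makes it trivial. No equidistribution is needed.

## 0. Introduction

The isometry group of the hyperbolic space $\mathbf H^d$ preserves the Lebesgue measure class on the sphere at infinity, so it acts unitarily on $L^2(S^{d-1})$. This representation is irreducible, and it remains so on lattices [CS]. Similar results hold for free groups [FTP] and for fundamental groups of compact negatively curved manifolds [BM]. Bader and Dymara [BD] extended the picture to buildings and Hecke algebras. Our purpose is to give a simpler proof of their two theorems.

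**Theorem 0.1.** *Let $X$ be a building of finite thickness whose apartments are copies of $\mathbf H^d$ tessellated by a compact right-angled polytope. If a group $G$ of automorphisms of $X$ is strongly transitive, then its boundary representation on $L^2(\partial X)$ is irreducible.*

**Theorem 0.2.** *Let $(W,S)$ be the reflection group of a compact right-angled polytope in $\mathbf H^d$. For all real parameters $q_s\ge1$, $s\in S$, the Iwahori–Hecke algebra of $W$ acts irreducibly on $L^2(S^{d-1})$.*

The representations are defined in §1. We assume $d\ge2$ throughout. This is implicit in [BD], and both statements fail for the tessellated line.

In [BD], Theorem 0.1 is deduced from Theorem 0.2 by means of the extension procedure for building automorphisms from [DO]. Theorem 0.2 is proved by the method of [BM], which computes limits of operator averages using Margulis's equidistribution theorem. For discrete hyperbolic groups, Garncarek [Gar] replaced equidistribution by weighted averages, built from a cover of the square of the boundary by double shadows. Glasner [Gl] extended this to unimodular locally compact hyperbolic groups. Combined with [BD, Remark 1.7], that gives another route to Theorem 0.1, though not to Theorem 0.2 for arbitrary real parameters. These methods control the joint distribution of $w$ and $w^{-1}$ near the boundary, in order to construct prescribed integral operators.

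We need no information on this joint distribution, and we do not identify any limit operator. Let $R_t$ be the normalized sum of the Hecke operators over a shell of radius $t$. Cauchy–Schwarz shows that, for Lipschitz $f$, the operator $fR_t$ is within $O(t^{-1/2})$ in norm of the image of the Hecke algebra. Since $R_t1$ is bounded above and below, this forces an invariant projection to commute with $f$. The other two steps also become short. A product formula replaces the inductive computations of [BD, §§5–6], and an observation about geodesic rays replaces the construction of automorphisms.

Several ideas are borrowed. Averaging over shells, and controlling the averages through the constant function, come from [BM]. The reduction to the Hecke algebra is the plan of [BD], where versions of Lemmas 2.1 and 2.2 and of Propositions 3.1 and 5.2 appear. Reaching irreducibility through multiplication operators is familiar for free groups, see [KS]. Expansions of Hecke operators over commuting reflections occur in [BD] and [Cas], and our product formula is an operator form of the expansion in folded galleries (cf. [Ram]). No result of these papers is used below. We rely only on textbook facts about buildings [AB], [Dav], negative curvature [BH] and the Poisson integral [Nic].

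Part I derives Theorem 0.1 from Theorem 0.2. Part II estimates the Hecke operators, and Part III proves Theorem 0.2.

# I. Reduction to the sphere

## 1. Definition of the representations

We use the ball model of $\mathbf H^d$. Let $B$ be the boundary sphere, $l$ its normalized Lebesgue measure, and $\eta=d-1$. We write $\operatorname{dist}$ for hyperbolic distance and $|\cdot|$ for the Euclidean norm. The square root of the Poisson kernel is

$$k_y(\xi)=\left(\frac{1-|y|^2}{|y-\xi|^2}\right)^{\eta/2}=\lim_{z\to\xi}\exp\Big(\frac\eta2\big(\operatorname{dist}(0,z)-\operatorname{dist}(y,z)\big)\Big).\tag{1.1}$$

Let $P$ be a compact right-angled polytope with $0$ in its interior. The set $S$ of reflections in its codimension-1 faces generates the group $W$. Put $k_w=k_{w0}$. Then $k_w^2=dw_*l/dl$, and

$$U_wf=k_w\cdot(f\circ w^{-1})$$

is a unitary representation of $W$ on $L^2(B)$.

A *wall* $H$ is the mirror of a reflection $r_H\in W$. It bounds open half-spaces $H^-\ni0$ and $H^+$, with open caps $\partial H^\pm\subset B$ at infinity. Let $\chi_H$ be the indicator of $\partial H^+$. We identify bounded functions with multiplication operators. For $s\in S$, with wall $H_s$, we write $\chi_s=\chi_{H_s}$.

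The Hecke algebra has generators $e_s$ and relations $e_s^2=(q_s-1)e_s+q_s$ and $e_se_{s'}=e_{s'}e_s$ whenever $ss'=s's$. The representation in Theorem 0.2 sends $e_s$ to $q_s^{1/2}T_s$, where

$$T_s=U_s+p_s\chi_s,\qquad p_s=q_s^{1/2}-q_s^{-1/2}\ge0\tag{1.2}$$

(see [BD, (6.11)]). The relations hold because $U_s\chi_s=(1-\chi_s)U_s$, and $U_s\chi_{s'}=\chi_{s'}U_s$ for commuting $s\ne s'$. For a reduced word $w=s_1\cdots s_n$ put $T_w=T_{s_1}\cdots T_{s_n}$. This is well defined, since reduced words for $w$ differ by commutations. Each $T_s$ is self-adjoint, so $T_w^*=T_{w^{-1}}$.

Now let $X$ be a building of type $(W,S)$, with Weyl distance $\delta$, whose $s$-panels have $q_s+1<\infty$ chambers. We realize $X$ as a proper CAT(−1) space, with chambers isometric to $P$ and apartments isometric to $\mathbf H^d$. Automorphisms preserve types, so the stabilizer $G_c$ of a chamber $c$ fixes it pointwise. As in [BD], we take the strongly transitive group $G$ to be closed in $\operatorname{Aut}(X)$, so that $G_c$ is compact. Nothing is lost: the representation below is strongly continuous, so a group and its closure have the same closed invariant subspaces.

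The folding map $\pi_c\colon X\to\mathbf H^d$ takes a chamber $x$ onto $\delta(c,x)P$. It is an isometry on each apartment $\Sigma$ containing $c$, it extends continuously to $\partial X\to B$, and $\pi_{gc}\circ g=\pi_c$. Strong transitivity gives $G_c\Sigma=X$, and then $G_c\,\partial\Sigma=\partial X$ by compactness. Consequently:

- the fibres of $\pi_c\colon\partial X\to B$ are the $G_c$-orbits;
- $\pi_c$ maps geodesic rays issuing from $c$ isometrically onto geodesic rays.

**Lemma 1.1.** *Let $L\le G_c$ be a closed subgroup, and let $Z\subseteq\partial X$ be a Borel set with $L\xi=G_c\xi\subseteq Z$ for all $\xi\in Z$. Then a finite $L$-invariant measure $\nu$ on $Z$ is $G_c$-invariant, and is determined by $(\pi_c)_*\nu$.*

*Proof.* The $G_c$-average of a function $F\in C(\partial X)$ has the form $\bar F\circ\pi_c$. On $Z$ it equals the $L$-average, since an $L$-orbit carries only one $L$-invariant probability measure. Hence $\int F\,d\nu=\int\bar F\,d(\pi_c)_*\nu$. Translating $F$ by an element of $G_c$ does not change $\bar F$. ◇

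Transport $l$ to $\partial\Sigma$ by $\pi_c$ and average over $G_c$. The result is the measure $\mu_c$ of [BD]. By Lemma 1.1, it is the only $G_c$-invariant measure with $(\pi_c)_*\mu_c=l$. Hence $g_*\mu_c=\mu_{gc}$, and $\mu_c$ is the same for $G$ as for $\operatorname{Aut}(X)$.

We show in §2 that all the $\mu_c$ are equivalent. Fix a chamber $o$, and put $\mu=\mu_o$ and $V=L^2(\partial X,\mu)$. The representation in Theorem 0.1 is

$$\rho(g)F=(F\circ g^{-1})\,(dg_*\mu/d\mu)^{1/2}.$$

For each chamber $c$ define an isometry $J_c\colon L^2(B)\to V$ by

$$J_cf=(f\circ\pi_c)\,(d\mu_c/d\mu)^{1/2}.$$

Then $\rho(g)J_c=J_{gc}$. The image of $J_c$ is the space $V^{G_c}$ of $G_c$-invariant vectors. For $c=o$ this holds because $G_o$ preserves $\mu$ and its orbits are the fibres of $\pi_o$. The general case follows by translation.

## 2. A single panel

In this section we find the operator $T_s$ in the building. Fix an $s$-panel $\{c_0,\dots,c_q\}$, where $q=q_s$, and shorten each subscript $c_i$ to $i$. Put $B^\pm=\partial H_s^\pm$ and $Y_j=\pi_j^{-1}(B^-)$.

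Every chamber $x$ has a nearest chamber $c_j$ in the panel. Then $\delta(c_j,x)P\subset\overline{H_s^-}$, and $\delta(c_i,x)=s\,\delta(c_j,x)$ for $i\ne j$. Passing to limits, for each $\xi\in\partial X$ there is a $j$ with $\pi_j\xi\in\overline{B^-}$ and $\pi_i\xi=s\pi_j\xi$ for all $i\ne j$. So the sets $Y_j$ are disjoint, their union has full measure for every $\mu_i$, and

$$\pi_i=s\circ\pi_j\quad\text{on }Y_j\qquad(i\ne j).\tag{2.1}$$

**Lemma 2.1.** *For $i\ne j$ we have $\mu_i=q^{-1}(k_s^2\circ\pi_j)\,\mu_j$ on $Y_j$.*

*Proof.* Both sides are invariant under $L=G_i\cap G_j$. Two points of $Y_j$ in the same $G_j$-orbit have the same image under $\pi_i$, by (2.1), so they differ by some $g\in G_i$. This $g$ permutes the disjoint sets $Y_0,\dots,Y_q$ as it permutes the panel, so it fixes $c_j$. Thus $L$ and $G_j$ have the same orbits in $Y_j$. By Lemma 1.1, it suffices to compare the images of the two sides under $\pi_j$.

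The group $G_i$ preserves $\mu_i$ and $\pi_i$. It permutes transitively the $q$ sets $Y_m$, $m\ne i$, which partition $\pi_i^{-1}(B^+)$. So $\pi_i$ sends $\mu_i|_{Y_j}$ to $q^{-1}l|_{B^+}$. By (2.1), $\pi_j$ sends it to $q^{-1}k_s^2\,l|_{B^-}$. This is also the image of the right side. ◇

In particular $\mu_0,\dots,\mu_q$ are equivalent. Following galleries, we see that all the $\mu_c$ are equivalent.

**Lemma 2.2.** $J_1+\dots+J_q=q^{1/2}J_0T_s$.

*Proof.* By (2.1) and Lemma 2.1,

$$J_if=q^{-1/2}J_jU_sf\quad\text{on }Y_j\qquad(i\ne j).\tag{2.2}$$

On $Y_0$ this gives $\sum_{i\ge1}J_if=q^{1/2}J_0U_sf$, while $J_0\chi_sf=0$. On $Y_j$ with $j\ge1$, it gives $J_if=J_0f$ for the $q-1$ indices $i\ne0,j$. Since $U_s^2=1$, it also gives $J_jf=q^{1/2}J_0U_sf$ there, while $J_0\chi_sf=J_0f$. In both cases the sum equals $J_0\big(q^{1/2}U_s+(q-1)\chi_s\big)f$. ◇

## 3. Invariant vectors span

**Proposition 3.1.** *The spaces $V^{G_c}$, with $c$ ranging over all chambers, span a dense subspace of $V$.*

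*Proof.* Let $\gamma_\xi$ be the geodesic ray to $\xi\in\partial X$ from the point of $o$ corresponding to $0\in P$. For $t>0$ and a chamber $c$ put

$$Z(c,t)=\{\xi\in\partial X:\gamma_\xi(t)\text{ lies in the interior of }c\}.$$

For fixed $t$ these sets are open and disjoint, and finitely many are non-empty. They cover $\partial X$ up to a $\mu$-null set, because the walls meet the sphere of radius $t$ about $0$ in a null set. Their diameters in a visual metric tend to $0$ uniformly as $t\to\infty$. So their indicators span a dense subspace of $V$. It remains to show that $G_c$ preserves the measure $\mu|_Z$, where $Z=Z(c,t)$, for this says that the indicator of $Z$ lies in $V^{G_c}$.

Let $\xi\in Z$ and $g\in G_c$. Follow $\gamma_\xi$ until time $t$, and $g\gamma_\xi$ afterwards. Since $g$ fixes a neighborhood of $\gamma_\xi(t)$, this path is a local geodesic. In a CAT(−1) space it is therefore a geodesic, namely $\gamma_{g\xi}$. Hence $g\xi\in Z$.

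The rays $\pi_o\gamma_\xi$ and $\pi_o\gamma_{g\xi}$ in $\mathbf H^d$ share an initial segment, so they coincide. Thus $g\xi=g'\xi$ for some $g'\in G_o$. This $g'$ carries $\gamma_\xi$ to $\gamma_{g\xi}$, so it fixes $\gamma_\xi(t)$, and hence fixes $c$. Therefore $L=G_o\cap G_c$ and $G_c$ have the same orbits in $Z$. As $\mu|_Z$ is $L$-invariant, Lemma 1.1 applies. ◇

**Proof of Theorem 0.1, given Theorem 0.2.** Let $E$ be an orthogonal projection commuting with $\rho(G)$. It preserves $V^{G_o}$, so $EJ_o=J_oE_0$ for an orthogonal projection $E_0$ of $L^2(B)$. Applying $\rho(g)$, we get $EJ_c=J_cE_0$ for every $c$. Lemma 2.2 now gives

$$J_oT_sE_0=EJ_oT_s=J_oE_0T_s,$$

so $E_0$ commutes with every $T_s$. By Theorem 0.2, $E_0$ is $0$ or $1$. Then $E$ is that same scalar on each $V^{G_c}$, and hence on $V$ by Proposition 3.1. ◇

# II. Hecke operators

From now on the $q_s\ge1$ are arbitrary real numbers. We use two properties of the tessellation.

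**(W1)** *Distinct walls that meet are perpendicular. Hence a family of pairwise meeting walls has at most $d$ members.* Indeed, their normals are pairwise orthogonal spacelike vectors in $\mathbf R^{d,1}$.

**(W2)** *There is an $\varepsilon>0$ such that disjoint walls are at least $\varepsilon$ apart.* Indeed, if a point of $H$ is within distance $1$ of $H'$, we may move it into $P$ by $W$. This leaves finitely many pairs $(H,H')$, and for each disjoint pair the compact set $H\cap P$ has positive distance from $H'$.

## 4. Product formula

For a wall $H$ put $N_H=\chi_HU_{r_H}$. Fix a reduced word $w=s_1\cdots s_n$, and let $v_i=s_1\cdots s_{i-1}$. The walls $H_i=v_iH_{s_i}$ are those separating $0$ from $w0$, in the order in which the gallery $(v_iP)$ crosses them. Moreover $H_i^+=v_iH_{s_i}^+$. Write $N_i=N_{H_i}$.

**Lemma 4.1.** *We have*

$$T_w=(1+p_{s_1}N_1)\cdots(1+p_{s_n}N_n)\,U_w.\tag{4.1}$$

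*A product $N_{i_1}\cdots N_{i_m}$ with $i_1<\dots<i_m$ vanishes if $m>d$.*

*Proof.* By (1.2), $T_s=(1+p_sN_{H_s})U_s$. Moving all the factors $U_{s_i}$ to the right conjugates $N_{H_{s_i}}$ by $U_{v_i}$, which turns it into $N_i$. This proves (4.1).

Let $i<j$. If $H_i$ and $H_j$ meet, they are perpendicular, and $N_i$ commutes with $N_j$. Otherwise $H_j^+\subset H_i^+$, and

$$N_iN_j=U_{r_{H_i}}(1-\chi_{H_i})\chi_{H_j}U_{r_{H_j}}=0.$$

If $m>d$, then by (W1) two of the walls $H_{i_a}$, $H_{i_b}$, $a<b$, are disjoint. Choose them with $b-a$ minimal. Then $N_{i_a}$ commutes with the factors between it and $N_{i_b}$, so the product vanishes. ◇

## 5. Pointwise estimate

We now compare $T_w1$ with $U_w1=k_w$. Put $N=N_1+\dots+N_n$.

**Lemma 5.1.** *There is a constant $C_0$, independent of $w$, such that $Nk_w\le C_0k_w$.*

*Proof.* Put $y=w0$ and fix $\xi\in B$. Let $\mathcal F$ be the set of walls $H$ with $y\in H^+$ and $\xi\in\partial H^+$. Then

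$$(Nk_w)(\xi)=\sum_{H\in\mathcal F}k_{r_Hy}(\xi).$$

The ray $\sigma$ from $y$ to $\xi$ lies in $H^+$ for every $H\in\mathcal F$. For $z\in\sigma$, the segment $[r_Hy,z]$ meets $H$ at a point $x$. Thinness of triangles gives a universal constant $\kappa$ with

$$\operatorname{dist}(r_Hy,z)=\operatorname{dist}(y,x)+\operatorname{dist}(x,z)\ge\operatorname{dist}(y,z)+2\operatorname{dist}(x,[y,z])-\kappa.$$

Let $z\to\xi$ and use (1.1):

$$k_{r_Hy}(\xi)\le e^{\eta\kappa/2}\,e^{-\eta\operatorname{dist}(H,\sigma)}\,k_y(\xi).\tag{5.1}$$

Define the *depth* of $H\in\mathcal F$ as the largest $j$ for which there is a chain $H^+\supsetneq K_1^+\supsetneq\dots\supsetneq K_j^+$ with all $K_i\in\mathcal F$. A path from $H$ to $\sigma$ must cross the disjoint walls $K_1,\dots,K_j$ in turn, so $\operatorname{dist}(H,\sigma)\ge j\varepsilon$ by (W2).

Disjoint walls of $\mathcal F$ bound nested half-spaces, so they have different depths. By (W1), at most $d$ walls have any given depth. Summing (5.1), we may take $C_0=d\,e^{\eta\kappa/2}\sum_{j\ge0}e^{-\eta\varepsilon j}$. ◇

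**Proposition 5.2.** *There is a constant $C_1$ such that $k_w\le T_w1\le C_1k_w$ for all $w\in W$.*

*Proof.* The operators $N_i$ preserve non-negative functions, and $p_s\ge0$. Let $p=\max_sp_s$. Expanding (4.1) and using Lemmas 4.1 and 5.1, we get

$$k_w\le T_w1\le\sum_{m=0}^dp^mN^mk_w\le\sum_{m=0}^d(pC_0)^m\,k_w.$$

◇

# III. Irreducibility on the sphere

In this part $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $P$ and the $q_s$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Let $D$ be the hyperbolic diameter of $P$. For $t\ge D+1$ put

$$W_t=\{w\in W:t\le\operatorname{dist}(0,w0)\le t+3D\},\qquad a_t=t^{-1}e^{-\eta t/2}.$$

The set $W_t$ is finite and closed under inversion.

## 6. Shell estimate

**Lemma 6.1.** *Uniformly in $t$ and in $\xi\in B$,*

$$a_t\sum_{w\in W_t}(T_w1)(\xi)\asymp1,\qquad a_t\sum_{w\in W_t}|w0-\xi|\,(T_w1)(\xi)\lesssim\frac1t.$$

*Proof.* By Proposition 5.2 and (1.1), $(T_w1)(\xi)\asymp e^{-\eta t/2}|w0-\xi|^{-\eta}$ for $w\in W_t$. So we must estimate $\sum_{w\in W_t}|w0-\xi|^{-\alpha}$ for $\alpha=\eta$ and $\alpha=\eta-1$.

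The chambers $wP$, $w\in W_t$, have equal volumes and disjoint interiors. They cover the shell about $0$ with hyperbolic radii $t+D$ and $t+2D$, and they lie in the shell with radii $t-D$ and $t+4D$. For $y$ in the larger shell, with direction $\theta=y/|y|$, we have

$$1-|y|\asymp e^{-t},\qquad|y-\xi|\asymp e^{-t}+|\theta-\xi|.$$

For $y\in wP$, the second formula in (1.1) gives $k_y\asymp k_w$, whence $|y-\xi|\asymp|w0-\xi|$. Comparing the sum with a volume integral in polar coordinates, we obtain

$$\sum_{w\in W_t}|w0-\xi|^{-\alpha}\asymp e^{\eta t}\int_B\frac{dl(\theta)}{(e^{-t}+|\theta-\xi|)^\alpha}\asymp e^{\eta t}\int_0^1\frac{u^{\eta-1}\,du}{(e^{-t}+u)^\alpha}.$$

The last integral is $\asymp t$ for $\alpha=\eta$, and is at most $1$ for $\alpha=\eta-1$. ◇

## 7. The commutator argument

For a Lipschitz function $f$ on the closed Euclidean unit ball put

$$R_t=a_t\sum_{w\in W_t}T_w,\qquad R_t^f=a_t\sum_{w\in W_t}f(w0)\,T_w.$$

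Both operators lie in the image of the Hecke algebra, and $R_t$ is self-adjoint. By Lemma 6.1, the functions $\phi_t=R_t1$ satisfy $\phi_t\asymp1$. We also write $f$ for multiplication by $f|_B$.

**Lemma 7.1.** *The operator $\Delta_t=R_t^f-fR_t$ has norm $O(t^{-1/2})$ on $L^2(B)$.*

*Proof.* Let $h$ be a bounded measurable function on $B$. By (1.2), $T_wh$ is a finite sum of terms $b\cdot(h\circ v)$, where $v\in W$ and $b\ge0$ do not depend on $h$. So Cauchy–Schwarz gives $|T_wh|^2\le(T_w1)\,T_w(|h|^2)$ pointwise. Now

$$(\Delta_th)(\xi)=a_t\sum_{w\in W_t}\big(f(w0)-f(\xi)\big)(T_wh)(\xi).$$

Apply Cauchy–Schwarz again, and then Lemma 6.1 together with $|f(w0)-f(\xi)|^2=O(|w0-\xi|)$:

$$|\Delta_th|^2\le\Big(a_t\sum_{w\in W_t}|f(w0)-f|^2\,T_w1\Big)\,R_t(|h|^2)\le\frac{C_f}{t}\,R_t(|h|^2).$$

Finally, $\int R_t(|h|^2)\,dl=\int|h|^2\phi_t\,dl\lesssim\|h\|_2^2$, since $R_t$ is self-adjoint. Bounded functions are dense in $L^2(B)$, so the lemma follows. ◇

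**Proof of Theorem 0.2.** The $T_s$ are self-adjoint, so it suffices to show that an orthogonal projection $E$ commuting with all of them is $0$ or $1$. Such an $E$ commutes with $R_t$ and $R_t^f$. Therefore

$$(Ef-fE)R_t=\Delta_tE-E\Delta_t,\tag{7.1}$$

and the right side tends to $0$ in norm by Lemma 7.1.

Choose a sequence $t\to\infty$ along which $\phi_t$ converges weakly in $L^2(B)$. The limit $\phi$ satisfies $\phi\asymp1$ almost everywhere. Applying (7.1) to the constant function $1$ and passing to the limit gives

$$E(f\phi)=f\cdot E\phi\qquad\text{for every Lipschitz }f.$$

Put $m=(E\phi)/\phi$. Then $Eh=mh$ for all $h$ of the form $f\phi$, and these are dense in $L^2(B)$. Passing to almost everywhere convergent subsequences, we get $Eh=mh$ for all $h\in L^2(B)$. As $E^2=E$, the function $m$ takes only the values $0$ and $1$.

Being a multiplication operator, $E$ commutes with $\chi_s$, and hence with $U_s=T_s-p_s\chi_s$. So $m$ is $W$-invariant. Its Poisson integral $y\mapsto\int m\,k_y^2\,dl$ is then a $W$-invariant harmonic function on $\mathbf H^d$. This function attains its maximum on the compact set $P$, so it is constant by the maximum principle. Its boundary value $m$ is therefore constant almost everywhere, and $E$ is $0$ or $1$. ◇
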